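\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\dd}{\mathsf d}
\newcommand{\sss}{\mathsf s}
\newcommand{\NN}{\mathbb N}
\newcommand{\imp}{\Rightarrow}
\newcommand{\act}[1]{\|#1\|}

\begin{document}
\title{Toposes with Short Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A monotone map on a complete lattice has a least fixed point in every
topos. Taylor argued in 1996 that no notion of ordinal with the full
induction scheme is likely to produce such fixed points by iteration.
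We confirm this for topos logic. We construct an elementary topos with
a natural-number object in which an arithmetical monotone operator on
$\Pow(N)$ has a number in its least fixed point that belongs to no
stage of any iteration. The iteration may run along any well-founded
relation on any object. The double-negation sheaves of this topos are
the classical sets, yet one recursive ordinal bounds the height of all
its well-founded relations. A second topos gives the same failure of
iteration, for an operator on a larger object, and satisfies dependent
choice. Both come from a typed form of modified realizability, in which
a realizer of the induction principle yields a well-founded tree of
potential realizers.
\keywords{Intuitionistic ordinal \and Least fixed point \and
Hartogs' lemma \and Modified realizability \and Tripos \and
System $F_\omega$ \and Dependent choice}
\end{abstract}

\section{Introduction}

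We study the convergence of transfinite iteration in elementary
toposes. Classically, the least fixed point of a monotone map $\Phi$
can be found in two ways. One can take the meet of all prefixed points,
or one can iterate $\Phi$ until the stages stop growing. The first
argument is intuitionistically valid. The second uses Hartogs' lemma to
find a long enough ordinal. Does some intuitionistic notion of ordinal
make the second argument work? Taylor developed several such notions
and gave reasons to expect that none obeying the induction scheme for
arbitrary predicates would do so~\cite{Taylor}.

To treat every notion at once we assume only the induction scheme. A
relation $R$ on $A$ is \emph{well-founded}, written $\WF(R)$, if
\[
 \forall P\subseteq A\;\Bigl(
 \forall a\,\bigl(\forall b\,(b\mathrel Ra\imp b\in P)\imp a\in P\bigr)
 \imp P=A\Bigr).
\]
An \emph{iteration} of a monotone $\Phi:\Pow(B)\to\Pow(B)$ along $R$ is
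a family $(S_a)_{a\in A}$ of subsets of $B$ with
\begin{equation}
 S_a\subseteq U_a\cup\Phi(U_a),\qquad\text{where }
 U_a=\bigcup_{b\mathrel Ra}S_b .
 \label{eq:iteration}
\end{equation}
This covers the recursions $S_a=\Phi(U_a)$ and
$S_a=\bigcup_{b\mathrel Ra}\Phi(S_b)$, as well as definitions with
separate successor and limit clauses. The iteration \emph{converges} if
$L=\bigcup_aS_a$ satisfies $\Phi(L)\subseteq L$. Our counterexamples
are the operators
\begin{equation}
 \Phi_\prec(U)=\{\,b\in B:\forall c\,(c\prec b\imp\neg\neg\,c\in U)\,\}
 \label{eq:operator}
\end{equation}
attached to a classical well-ordering $\prec$.

\paragraph{An arithmetical operator.}
We construct a nondegenerate topos $\T_{\mathrm{term}}$, a primitive
recursive well-ordering $\prec$ of the natural numbers, and a number
$t$. In this topos the least fixed point of $\Phi_\prec$ is all of $N$.
For every object $A$, the topos also validates the statement that $t$
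belongs to no stage of any iteration along any well-founded relation
on $A$ (Theorem~\ref{thm:main}). Convergence is thus refuted, and it
remains refuted in every slice. The double-negation sheaves of
$\T_{\mathrm{term}}$ are the classical sets
(Proposition~\ref{prop:sheaves}), so adding the negative translations
of true classical statements does not restore convergence.

\paragraph{Hartogs' lemma.}
The operator fails to converge because all well-founded relations are
short. There is a single object $H$, with an irreflexive transitive
relation, into which every well-founded relation maps strictly
monotonically (Corollary~\ref{cor:hartogs}). In $\T_{\mathrm{term}}$
this object is the sheaf associated with a recursive ordinal.

\paragraph{Choice principles.}
A variant $\T_{\mathrm{full}}$ satisfies dependent choice and still has
an operator with no convergent iteration (Theorems~\ref{thm:main}
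and~\ref{thm:dc}). On the other hand, the axiom WISC of weakly initial
sets of covers implies convergence (Proposition~\ref{prop:wisc}).
Grothendieck toposes and the usual realizability toposes satisfy WISC,
so the counterexample needs a different kind of model.

\paragraph{Typed realizers.}
In modified realizability a proposition has potential realizers, some
of which are actual. We allow the actual realizers of a predicate to
vary arbitrarily, but require its potential realizers to be specified
by a type constructor of $F_\omega$. The first freedom keeps all
classical sets in the model. The second restriction leaves few
potential realizers of induction. Each of them yields a well-founded
tree, and the height of that tree bounds the classical rank of the
relation (Theorem~\ref{thm:bound}).

\subsection{Relation with prior work}

Taylor proves the fixed point theorem for directed-complete posets by
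ordinal methods under several additional hypotheses~\cite{Taylor}.
Joyal and Moerdijk obtain it in algebraic set theory with a collection
axiom~\cite{JoyalMoerdijk}. Pataraia then proved it in every topos,
without ordinals~\cite{Pataraia}. His theorem gives the existence of
the fixed point and leaves open whether iteration reaches it.

The closest earlier result is due to Bauer and
Lumsdaine~\cite{BauerLumsdaine}, building on~\cite{Bauer}. They show
that the \emph{trichotomous} ordinals form a set in realizability
toposes, and that the Bourbaki--Witt principle does not imply that
iteration along such ordinals finds fixed points. Taylor's ordinals
need not be trichotomous, and this matters: in the effective topos
every monotone operator on a power object has a convergent iteration
by Proposition~\ref{prop:wisc}. Our bound applies to all well-founded
relations.

On the positive side, Pitts and Steenkamp use WISC to obtain
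well-founded sizes along which initial algebras can be
built~\cite{PittsSteenkamp}; see also van den Berg~\cite{vdB26}.
Proposition~\ref{prop:wisc} is the analogue of their argument for power
objects. Since $\Phi_\prec$ is an endofunctor of a complete lattice,
our result shows that convergence of the initial chain can fail along
every size, even when the initial algebra exists. Models without WISC
were known~\cite{Karagila,Roberts}. They are Boolean, so iteration
converges in them.

Modified realizability is due to Kreisel~\cite{Kreisel}, and its topos
is studied in~\cite{vanOosten}. The use of $F_\omega$ terms as
realizers for higher-order logic goes back to
Paulin-Mohring~\cite{Paulin}. Lietz and Streicher show that a typed
realizability structure indexed over sets gives a topos only when it is
essentially untyped~\cite{LietzStreicher}. We avoid this obstruction by
indexing over the Freyd cover of the category of kinds. Models
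separating Replacement from Collection, where a related lack of bounds
appears, are given in~\cite{FriedmanScedrov,Goodman}.

\subsection{Organization of the paper}

Section~\ref{sec:structures} defines type structures and gives two
examples. Section~\ref{sec:topos} builds a topos from a type structure
and identifies its double-negation sheaves.
Section~\ref{sec:bound} bounds its well-founded relations, and
Section~\ref{sec:iteration} deduces the failure of iteration.
Section~\ref{sec:choice} treats dependent choice and WISC.

\section{Type structures and their bounds}
\label{sec:structures}

A type structure specifies the potential realizers. Besides
interpreting $F_\omega$, it supplies a dummy element of every type and
a type of well-founded trees for every family of branching types.

\subsection{Conventions and the definition}

The metatheory is ZFC. Let $\Lambda$ be the set of closed untyped
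$\lambda$-terms with two constants $\dd$ and $\sss$, modulo
$\beta$-conversion. Put
\[
 J=\{\dd\,M_1\cdots M_k: k\geq0,\ M_i\in\Lambda\}.
\]
By the Church--Rosser theorem, $\sss F\notin J$, and $\sss F=\sss F'$
implies $F=F'$.

Let $\K$ be a cartesian closed category with an object $\Ty$, a
morphism ${\to}:\Ty\times\Ty\to\Ty$, and a morphism
$\forall_K:\Ty^K\to\Ty$ for each object $K$. Its objects are
\emph{kinds}. The terms of its simply typed $\lambda$-calculus are
\emph{constructors}, and we identify those that are equal in $\K$. A
\emph{type} is a constructor of kind $\Ty$. Write
$\Gamma K=\Hom(1,K)$ for the closed constructors of kind $K$.

We assign types to pure $\lambda$-terms by the Curry-style rules of
$F_\omega$. These are the rules for variables, abstraction and
application, together with generalization and instantiation for
$\forall_K$, which leave the term unchanged.

\begin{definition}[Type structure]\label{def:structure}
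A \emph{type structure with bound $\theta$}, for an infinite ordinal
$\theta$, consists of such a category $\K$ and a set
$|\tau|\subseteq\Lambda$ for each closed type $\tau$, subject to the
following conditions.
\begin{enumerate}
\item[(T1)] If $u_1:\sigma_1,\dots,u_n:\sigma_n\vdash t:\tau$ is
derivable without free constructor variables and $M_i\in|\sigma_i|$,
then $t[\vec M/\vec u]\in|\tau|$.
\item[(T2)] We have $\dd\in|\tau|$ for every closed type $\tau$.
\item[(T3)] For every closed $\rho:K\to K\to\Ty$ there is a closed
$W:K\to\Ty$ with
\[
 \sss\in\bigl|\forall k.\,(\forall l.\,\rho\,l\,k\to Wl)\to Wk\bigr|,
\]
and a function $h:\{(k,M):k\in\Gamma K,\ M\in|Wk|\}\to\theta$ such that
$h(l,Fr)<h(k,\sss F)$ whenever both sides are defined and
$r\in|\rho\,l\,k|$.
\end{enumerate}
\end{definition}

\subsection{The full structure and the term structure}

\begin{proposition}[The full structure]\label{prop:full}
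Let $\K$ be the category of nonempty sets in $V_{\omega+\omega}$, and
put
\begin{gather*}
 \Ty=\{\tau\subseteq\Lambda:J\subseteq\tau\},\qquad |\tau|=\tau,\\
 \sigma\to\tau=\{M:MN\in\tau\text{ for all }N\in\sigma\},\qquad
 \forall_K\tau=\bigcap_{k\in K}\tau(k).
\end{gather*}
This is a type structure with bound $\beth_\omega$.
\end{proposition}

\begin{proof}
The set $J$ is closed under application to arbitrary arguments, so the
operations take values in $\Ty$. Condition (T1) follows by induction on
typing derivations, and (T2) is immediate.

Given $\rho$, define sets $W^\alpha(k)$ by $W^0(k)=J$ and, for
$\alpha>0$,
\[
 W^\alpha(k)=W^{<\alpha}(k)\cup
 \Bigl\{\sss F:F\in\bigcap_l\bigl(\rho\,l\,k\to W^{<\alpha}(l)\bigr)\Bigr\},
\]
where $W^{<\alpha}(k)=\bigcup_{\beta<\alpha}W^\beta(k)$. The family
stabilizes before the successor of the cardinality of
$K\times\Lambda$, hence before $\beth_\omega$. Its final value $W$
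gives $\sss$ the required type. Let $h(k,M)$ be the first stage at which
$M$ enters $W(k)$. Suppose $h(k,\sss F)=\alpha$. Since $\sss F\notin J$
and $\sss$ is injective, $F$ belongs to the displayed intersection for
this $\alpha$. Thus $h(l,Fr)<\alpha$ for every $r\in\rho\,l\,k$.\qed
\end{proof}

For the second structure, generate the kinds from $\Ty$ by finite
products and exponentials. Let $\K$ be the free cartesian closed
category with constants $\to$, $\forall_K$ and
$W_K:(K\to K\to\Ty)\to K\to\Ty$, for all kinds $K$. Extend the typing
rules by the axioms
\[
 \dd:\forall\tau.\,\tau,\qquad
 \sss:\forall\rho\,\forall k.\,
 (\forall l.\,\rho\,l\,k\to W_K\rho\,l)\to W_K\rho\,k .
\]
Let $|\tau|$ consist of the classes of closed terms of type $\tau$ in
the extended system. We call this the \emph{term structure}.

\begin{proposition}[A recursive bound]\label{prop:term}
The term structure is a type structure whose bound can be taken to be a
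recursive ordinal.
\end{proposition}

\begin{proof}
Condition (T1) is the substitution lemma for typing derivations, and
(T2) follows from the axiom for $\dd$. For (T3) take $W=W_K\rho$.
Consider all quadruples $(K,\rho,k,M)$ with $M\in|W_K\rho\,k|$, and put
\[
 (K,\rho,l,Fr)\lhd(K,\rho,k,\sss F)\qquad
 \text{whenever }r\in|\rho\,l\,k|.
\]
Interpret constructors in the full structure, sending $W_K$ to the
operation $\rho\mapsto W$ of Proposition~\ref{prop:full}. Both new
axioms are sound there, so $|\tau|$ is contained in the interpretation
of $\tau$. The function $h$ of the full structure therefore decreases
along $\lhd$, and $\lhd$ is well-founded.

Typability and the two conversion relations are recursively enumerable.
Hence $\lhd$ is a well-founded recursively enumerable relation on
codes. Its height is less than $\omega_1^{\mathrm{CK}}$~\cite{Sacks}.
Take for $h$ its rank function, and for $\theta$ an infinite recursive
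ordinal above all ranks.\qed
\end{proof}

\section{The topos of a type structure}
\label{sec:topos}

Fix a type structure with bound $\theta$. A variable of the logic will
range over a set, and each element of that set will carry a
constructor. Potential realizers may depend only on this constructor.

\subsection{Propositions and their realizers}

Let $\B$ be the Freyd cover of $\K$. An object $X$ consists of a kind
$K_X$, a set of \emph{points}, and a constructor $\bar x\in\Gamma K_X$
for each point $x$. We write $x\in X$ for points. A morphism $f:X\to Y$
consists of a function on points and a morphism $\bar f:K_X\to K_Y$
with $\overline{f(x)}=\bar f\bar x$. The category $\B$ is cartesian
closed, and the projection to $\K$ preserves this
structure~\cite{CarboniJohnstone}. The points of $Y^X$ are the
morphisms $X\to Y$.

For a set $I$, let $\nabla I$ have kind $1$ and set of points $I$.
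Every function from the points of $X$ to $I$ is a morphism
$X\to\nabla I$.

The object $\Sigma$ has kind $\Ty$. Its points are the pairs
$p=(\bar p,\act p)$ of a closed type and a subset
$\act p\subseteq|\bar p|$. The elements of $|\bar p|$ are the
\emph{potential realizers} of $p$, and those of $\act p$ are its
\emph{actual realizers}. Define morphisms
${\imp}:\Sigma\times\Sigma\to\Sigma$ and $\forall_X:\Sigma^X\to\Sigma$
over $\to$ and $\forall_{K_X}$ by
\begin{align*}
 \act{p\imp q}&=\{M\in|\bar p\to\bar q|:
      MN\in\act q\text{ for all }N\in\act p\},\\
 \act{\forall_X\varphi}&=|\forall_{K_X}\bar\varphi|\cap
      \bigcap_{x\in X}\act{\varphi(x)}.
\end{align*}
A \emph{formula} is a term of type $\Sigma$ in the $\lambda$-calculus
of $\B$. A \emph{sentence} is a closed formula, and so denotes a point
of $\Sigma$. An \emph{instance} of a formula is obtained by
substituting points for its free variables. A sentence $p$ is
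\emph{realized}, written $\Vdash p$, if $\act p\neq\varnothing$.

We use intuitionistic higher-order logic without extensionality axioms.
Its rules are introduction and elimination for $\imp$ and $\forall$,
and conversion in $\B$. The connectives $\bot,\neg,\wedge,\vee,\exists$
and Leibniz equality have their usual second-order definitions.

\begin{lemma}[Soundness]\label{lem:sound}
A sentence derivable from realized sentences is realized.
\end{lemma}

\begin{proof}
A derivation of $\varphi_1,\dots,\varphi_n\vdash\psi$ in variables
$\vec x$ has a proof term $t$, in which the quantifier rules leave no
trace. Projecting the derivation to $\K$ gives a typing
$u_1:\bar\varphi_1,\dots,u_n:\bar\varphi_n\vdash t:\bar\psi$. We claim
that, for all points $\vec x$ and all
$M_i\in\act{\varphi_i(\vec x)}$, the term $t[\vec M/\vec u]$ lies in
$\act{\psi(\vec x)}$.

Substitute the constructors of $\vec x$ into the typing. By (T1), the
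term is a potential realizer of $\psi(\vec x)$. The remaining condition
is proved by induction on the derivation. For $\imp$-introduction,
apply the term to an actual realizer of the premise and use
$\beta$-conversion. For $\forall$-introduction, use the induction
hypothesis at each point of the quantified object. The two elimination
rules follow from the definitions.\qed
\end{proof}

A formula $\psi$ is \emph{stable} if
$\Vdash\forall\vec x\,(\neg\neg\psi\imp\psi)$. For a set $C$ of points
of $X$, let $\langle C\rangle:X\to\Sigma$ have the constant type
$o=\forall\tau.\tau$. Its set of actual realizers is $|o|$ on $C$ and
is empty elsewhere. We write $\langle i=j\rangle$, $\langle i<j\rangle$
and so on for predicates of this form.

\begin{lemma}[Negative sentences]\label{lem:negative}
\begin{enumerate}
\item The sentence $\bot$ is not realized. The sentence
$\forall\vec x\,\neg\varphi$ is realized exactly when no instance of
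$\varphi$ is realized.
\item Sentences of the forms $\neg p$, $p\wedge q$, $p\vee q$ and
$\exists x\,\varphi$ are realized according to the classical truth
conditions.
\item If $\psi$ is stable, then $\forall\vec x\,(\varphi\imp\psi)$ is
realized exactly when $\Vdash\varphi(\vec x)$ implies
$\Vdash\psi(\vec x)$ for all points $\vec x$.
\item Each predicate $\langle C\rangle$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $(o,\varnothing)$ shows that
$\act{\forall p.\,p}=\varnothing$. If an instance $\varphi(\vec x)$ has
no actual realizer, every potential realizer of $\neg\varphi(\vec x)$
is actual. If this holds for all instances, then $\dd$ realizes
$\forall\vec x\,\neg\varphi$ by (T2). The converse follows from
soundness.

(2) Negation is the case of (1) with no variables. The other cases
follow from it and soundness. For example, if no instance of $\varphi$
is realized, then $\forall x\,\neg\varphi$ is realized, so
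$\exists x\,\varphi$ is not.

(3) By stability the sentence is equivalent to
$\forall\vec x\,\neg(\varphi\wedge\neg\psi)$. Apply (1) and (2).

(4) If $N$ is an actual realizer of $\neg\neg\langle C\rangle(x)$, then
$x\in C$ by (2). Also $\dd N\in|o|$ by (T1) and (T2). Thus $\dd$
realizes stability.\qed
\end{proof}

\subsection{The topos and its classical part}

Order $\Hom(X,\Sigma)$ by $\varphi\leq\psi$ when
$\Vdash\forall x\,(\varphi\,x\imp\psi\,x)$. By Lemma~\ref{lem:sound},
the poset reflections form a first-order hyperdoctrine with equality
over $\B$. The objects $\Sigma^X$ supply comprehension. Its category of
partial equivalence relations is therefore an elementary
topos~\cite{HJP,Pitts}. We denote it by $\T$, and by
$\T_{\mathrm{full}}$ or $\T_{\mathrm{term}}$ for our two structures.

We recall the description of its internal logic. An object is a pair
$A=(X,\approx)$, where $\approx$ is a predicate on $X\times X$ whose
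symmetry and transitivity are realized. Morphisms are functional
relations. In particular, a morphism of $\B$ that respects $\approx$
induces a morphism of $\T$. A variable of type $A$ is translated as a
variable $x$ over $X$ restricted to $x\approx x$. A variable of type
$\Pow(A)$ is translated as a variable $P$ over $\Sigma^X$, restricted
by
\[
 \forall x\,(Px\imp x\approx x),\qquad
 \forall x\,y\,(Px\wedge x\approx y\imp Py).
\]
Such a $P$ is called \emph{strict} and \emph{extensional}. A sentence
holds in $\T$ exactly when its translation is realized. By
Lemma~\ref{lem:negative}(1), the topos is nondegenerate.

We regard $\nabla I$ as an object of $\T$ with equality
$\langle i=j\rangle$. By Lemma~\ref{lem:negative}(3), the successor map
on $\nabla\NN$ is injective and misses zero. The least subobject $N$
containing zero and closed under successor is therefore a
natural-number object. The point $n$ represents the $n$-th numeral, and
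the equality of $N$ is realized at $(m,n)$ exactly when $m=n$.

\begin{proposition}[Double-negation sheaves]\label{prop:sheaves}
The functor $\nabla$ is an equivalence from the category of sets to the
category of double-negation sheaves in $\T$.
\end{proposition}

\begin{proof}
The equality of $\nabla I$ is stable, so $\nabla I$ is separated. The
object $\nabla\varnothing$ is initial, hence a sheaf. For nonempty $I$
choose a morphism $e:\Sigma^{\nabla I}\to\nabla I$ of $\B$ such that
$\Vdash U(e\,U)$ whenever some instance of $U$ is realized. By
Lemma~\ref{lem:negative},
\[
 \Vdash\forall U\,\bigl(\neg\neg\exists i\,Ui\imp\neg\neg U(e\,U)\bigr).
\]
So every stable subset of $\nabla I$ that is not empty is inhabited,
and $\nabla I$ is a sheaf.

The realized instances of a functional relation $F$ from $\nabla I$ to
$\nabla I'$ form the graph of a function $f$. Stability gives
$F(i,j)\imp\langle f(i)=j\rangle$, so $F=\nabla f$. Distinct functions
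give distinct morphisms. Thus $\nabla$ is fully faithful.

Finally let $A=(X,\approx)$, and let $I$ be the set of classes of the
partial equivalence relation $\Vdash x\approx y$. If $I$ is empty, then
$A$ is initial. Otherwise extend the class map arbitrarily to all
points, obtaining $c:X\to\nabla I$. Lemma~\ref{lem:negative} shows that
$c$ respects $\approx$, has dense image, and identifies two elements of
$A$ only if they are not distinct. Sheafification therefore inverts the
induced map $A\to\nabla I$.\qed
\end{proof}

\section{The height of a well-founded relation}
\label{sec:bound}

Induction in $\T$ is stated for extensional predicates, whereas the
trees of (T3) depend on the constructor attached to a point. We first
extend induction to arbitrary predicates. We then apply it to the
predicate saying that a tree is at least as high as a given point.

Fix $A=(X,\approx)$. Call a point $R\in\Sigma^{X\times X}$ \emph{good}
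if it is realized that $R$ is strict, extensional and well-founded on
$A$. Write $y\mathrel{R^\flat}x$ when $\Vdash Ryx$. This is an ordinary
relation on the points of $X$. For a point in its accessible part, let
$\rk_R(x)$ be the rank.

\begin{lemma}[Induction for arbitrary predicates]\label{lem:intensional}
Let $R$ be good and let $Q:X\to\Sigma$ be any morphism of $\B$. If
\begin{equation}
 \forall x\,\bigl(\forall y\,(Ryx\imp Qy)\imp Qx\bigr)
 \label{eq:progressive}
\end{equation}
is realized, then so is $\forall x\,(x\approx x\imp Qx)$.
\end{lemma}

\begin{proof}
We argue in the logic and use soundness. Put
\[
 Px\;:=\;x\approx x\wedge\forall y\,(Ryx\imp Qy).
\]
This predicate is strict, and it is extensional because $R$ is. By
\eqref{eq:progressive}, $Py$ implies $Qy$. Hence, if $x\approx x$ and
all predecessors of $x$ satisfy $P$, then $x$ satisfies $P$.
Well-foundedness gives $Px$, and thus $Qx$, whenever $x\approx x$.\qed
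\end{proof}

\begin{theorem}[The bound on ranks]\label{thm:bound}
If $R$ is good, then $R^\flat$ is well-founded and $\rk_R(x)<\theta$
for every point $x$.
\end{theorem}

\begin{proof}
The morphism $R$ lies over a closed constructor
$\rho:K_X\to K_X\to\Ty$. Take $W$ and $h$ from (T3) for this $\rho$.
Define $Q:X\to\Sigma$ over $W$ by
\[
 \act{Qx}=\{M\in|W\bar x|: x\text{ is accessible for }R^\flat
     \text{ and }\rk_R(x)\leq h(\bar x,M)\}.
\]
We show that $\sss$ realizes \eqref{eq:progressive}. The type of that
sentence is
\[
 \forall k.\,(\forall l.\,\rho\,l\,k\to Wl)\to Wk ,
\]
so $\sss$ is a potential realizer by (T3). By (T1) it is also a
potential realizer of each instance.

Let $x$ be a point and let $F\in\act{\forall y\,(Ryx\imp Qy)}$. Then
$\sss F\in|W\bar x|$ by (T1). Given $y\mathrel{R^\flat}x$, choose
$r\in\act{Ryx}$. We have $r\in|\rho\,\bar y\,\bar x|$ and
$Fr\in\act{Qy}$. Thus $y$ is accessible and
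\[
 \rk_R(y)\leq h(\bar y,Fr)<h(\bar x,\sss F).
\]
This holds for every predecessor $y$. Hence $x$ is accessible and
$\rk_R(x)\leq h(\bar x,\sss F)$, that is, $\sss F\in\act{Qx}$.

By Lemma~\ref{lem:intensional}, $Qx$ has an actual realizer $M$
whenever $\Vdash x\approx x$. Such a point is accessible, with
$\rk_R(x)\leq h(\bar x,M)<\theta$. Any other point has no predecessors,
because $R$ is strict.\qed
\end{proof}

\begin{corollary}[Failure of Hartogs' lemma]\label{cor:hartogs}
Let $H=\nabla\theta$, with the irreflexive transitive relation
$\langle\alpha<\beta\rangle$. For every object $A$, the topos $\T$
validates
\[
 \forall R\subseteq A\times A\;\Bigl(\WF(R)\imp
 \exists f\in H^A\;\forall a\,b\,\bigl(b\mathrel Ra\imp f(b)<f(a)\bigr)\Bigr).
\]
\end{corollary}

\begin{proof}
Send $(R,x)$ to $\rk_R(x)$ if $R$ is good, and to $0$ otherwise. By
Theorem~\ref{thm:bound}, this is a morphism
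$f:\Sigma^{X\times X}\times X\to\nabla\theta$ of $\B$. For good $R$,
two points with $\Vdash x\approx y$ have the same predecessors and so
the same rank. Lemma~\ref{lem:negative}(3) now shows that, for every
well-founded relation $R$ of the internal logic,
\[
 x\approx y\imp\langle f(R,x)=f(R,y)\rangle,\qquad
 Ryx\imp\langle f(R,y)<f(R,x)\rangle .
\]
Thus $f(R,-)$ defines the required element of $H^A$.\qed
\end{proof}

\section{Operators with no convergent iteration}
\label{sec:iteration}

The least fixed point of the operator \eqref{eq:operator} is computed
by classical transfinite induction. Its stages, in contrast, advance by
at most one position for each step of rank. It remains to choose an
ordering longer than the bound.

We use an object $B$ whose points form a set $I$, with equality
realized exactly on the diagonal, and a relation $\prec$ on $B$. We
require that the realized instances of $\prec$ well-order $I$, and that
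some $t\in I$ has position at least $\theta$. The two choices are as
follows.
\begin{itemize}
\item In $\T_{\mathrm{term}}$, take $B=N$. Since $\theta$ is recursive,
there is a primitive recursive well-ordering $\prec$ of $\NN$ of type
greater than $\theta$~\cite{Sacks}. Its interpretation in $N$ is
decided correctly on numerals.
\item In $\T_{\mathrm{full}}$, take $B=\nabla(\beth_\omega+1)$ with the
relation $\langle\alpha<\beta\rangle$.
\end{itemize}

\begin{theorem}[A fixed point beyond every stage]\label{thm:main}
For these data, the operator $\Phi_\prec$ is monotone and the following
statements hold in $\T$.
\begin{enumerate}
\item If $U\subseteq B$ and $\Phi_\prec(U)\subseteq U$, then $U=B$.
\item For every object $A$: if $R\subseteq A\times A$ is well-founded
and $(S_a)_{a\in A}$ is an iteration of $\Phi_\prec$ along $R$, then
$t\notin S_a$ for all $a\in A$.
\end{enumerate}
In particular, $\T$ validates that no such iteration converges.
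\end{theorem}

\begin{proof}
Monotonicity is immediate from \eqref{eq:operator}. Write
$\operatorname{pos}(i)$ for the position of $i\in I$ in the
well-ordering.

\emph{Prefixed points.} Let $U$ be a point for which it is realized
that $U$ is a subset of $B$ with $\Phi_\prec(U)\subseteq U$. We show
$\Vdash Ui$ by induction on $\operatorname{pos}(i)$. If $\Vdash Uj$ for
all predecessors $j$ of $i$, then Lemma~\ref{lem:negative}(3) gives
\[
 \Vdash\forall j\,(j\prec i\imp\neg\neg Uj).
\]
So $i\in\Phi_\prec(U)$ is realized, and hence so is $Ui$. Applying
Lemma~\ref{lem:negative}(3) again, now with $U$ and $i$ as variables,
we find that $\T$ validates
\[
 \forall U\subseteq B\;\forall b\in B\;
 \bigl(\Phi_\prec(U)\subseteq U\imp\neg\neg\,b\in U\bigr).
\]
Internally, a prefixed point $U$ therefore has $\Phi_\prec(U)=B$, and
so $U=B$.

\emph{Stages.} Let $A=(X,\approx)$ and let $R$ be good. Let $S$ be a
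point for which it is realized that $S$ is a subset of $A\times B$
satisfying \eqref{eq:iteration}. We claim that
\begin{equation}
 \Vdash Sxi\quad\text{implies}\quad\operatorname{pos}(i)\leq\rk_R(x),
 \label{eq:stage-bound}
\end{equation}
and prove this by induction on $\rk_R(x)$. Suppose $\Vdash Sxi$. By
\eqref{eq:iteration} and Lemma~\ref{lem:negative}(2), one of
$i\in U_x$ and $i\in\Phi_\prec(U_x)$ is realized.

In the first case, $\Vdash Syi$ for some $y\mathrel{R^\flat}x$, and the
induction hypothesis applies. In the second case, each predecessor $j$
of $i$ satisfies
\[
 \Vdash\neg\neg\exists y\,(Ryx\wedge Syj).
\]
By Lemma~\ref{lem:negative}(2), there is $y\mathrel{R^\flat}x$ with
$\Vdash Syj$. Thus $\operatorname{pos}(j)\leq\rk_R(y)<\rk_R(x)$. This
holds for every predecessor $j$, which proves \eqref{eq:stage-bound}.

Theorem~\ref{thm:bound} gives
$\rk_R(x)<\theta\leq\operatorname{pos}(t)$. So no choice of points
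$R,S,x$ realizes both the hypotheses of (2) and $Sxt$. By
Lemma~\ref{lem:negative}(1), statement (2) holds in $\T$.

For the last assertion, the union of a convergent iteration would equal
$B$ by (1) and would omit $t$ by (2).\qed
\end{proof}

\begin{remark}[Families of ordinals]
The theorem also covers well-founded relations that depend on a
parameter. Let $A\to Z$ be an object of a slice. A well-founded
relation on the fibre $A_z$ is well-founded as a relation on $A$, since
all predecessors lie in $A_z$. An iteration along it extends to $A$ by
putting $S'_a=\{b:a\in A_z\wedge b\in S_a\}$. Hence convergence is
refuted in every slice $\T/Z$.
\end{remark}

\section{Dependent choice and weakly initial sets of covers}
\label{sec:choice}

Which choice principle does iteration need? In the full structure every
sequence of constructors is itself a constructor, and this gives
dependent choice. We compare it with WISC, which bounds the covers of
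all subsets of $B$ at once.

\begin{theorem}[Dependent choice]\label{thm:dc}
For every object $A$, the topos $\T_{\mathrm{full}}$ validates the
following statement. If $T\subseteq A\times A$ satisfies
$\forall a\,\exists b\,T(a,b)$, then for each $a\in A$ there is
$f\in A^N$ with $f(0)=a$ and $\forall n\,T(f(n),f(n+1))$.
\end{theorem}

\begin{proof}
\emph{Existence as a union.} For $\varphi\in\Sigma^Y$ put
\[
 \bigvee_y\varphi\,y=
 \Bigl(\bigcup_{k\in K_Y}\bar\varphi(k),\ \bigcup_{y\in Y}\act{\varphi\,y}\Bigr).
\]
This defines a morphism $\Sigma^Y\to\Sigma$, because kinds are
nonempty. The identity realizes
$\forall\varphi\,\forall y\,(\varphi\,y\imp\bigvee\varphi)$. The term
$\lambda r\,e.\,e\,r$ realizes
\[
 \forall\varphi\,\forall p\,
 \bigl(\textstyle\bigvee\varphi\imp\forall y\,(\varphi\,y\imp p)\imp p\bigr).
\]
So $\bigvee$ and $\exists$ are interchangeable.

\emph{Numerals.} Let $M\in\B$ have kind $\NN$ and points $\NN$, with
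$\bar n=n$. Put
$\nu(n)=(J\cup\{\underline n\},\{\underline n\})$, where $\underline n$
is the Church numeral. For a term $G$ let
$G^\sharp=\lambda m.\,m\,(\lambda z.z)\,(Gm)$. Then
$G^\sharp\underline n=G\underline n$, and $G^\sharp$ maps $J$ into $J$.
Consequently, if each $G\underline n$ is a potential realizer of
$\varphi(n)$, then $G^\sharp$ is a potential realizer of
$\forall n\,(\nu n\imp\varphi\,n)$. The same holds for actual
realizers. In particular $\nu(0)$ and
$\forall n\,(\nu n\imp\nu(n+1))$ are realized. The object
$N'=(M,\ \nu m\wedge m=n)$, with Leibniz equality, thus has a zero and
a successor. Recursion gives a morphism $N\to N'$ preserving them.

\emph{Chains.} Let $A=(X,\approx)$. The points of $X^M$ are all
sequences of points of $X$, and its kind is the set of all sequences in
$K_X$. Prefixing a sequence is a morphism $(x,g)\mapsto x{::}g$ of
$\B$. Put
\[
 \psi(T,x,g)=\forall n\,\bigl(\nu n\imp T\,((x{::}g)\,n)\,(g\,n)\bigr).
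\]
We claim that $\lambda e\,r.\,(\lambda m.\,m\,e\,r)^\sharp$ realizes
\begin{equation}
 \forall T\,\Bigl(\forall x\,y\,\bigl(Txy\imp\bigvee_zTyz\bigr)\imp
 \forall x\,y\,\bigl(Txy\imp\bigvee_g\psi(T,x,g)\bigr)\Bigr).
 \label{eq:dc}
\end{equation}
For the potential condition, take any $\bar T:K_X\times K_X\to\Ty$. Let
$e$ be a potential realizer of the premise, and let
$r\in\bar T(k,k_0)$. Recursively choose $k_{n+1}\in K_X$ with
$e^{n+1}r\in\bar T(k_n,k_{n+1})$. Since $\underline n\,e\,r=e^nr$, the
term $(\lambda m.\,m\,e\,r)^\sharp$ belongs to the type of $\psi$ at
the sequence $(k_n)$. For the actual condition, let $e$ and
$r\in\act{Txx_0}$ be actual realizers. Recursively choose points
$x_{n+1}$ with $e^{n+1}r\in\act{Tx_nx_{n+1}}$. The same term then lies
in $\act{\psi(T,x,(x_n))}$. This proves the claim.

Now argue internally, with $T$ total on $A$ and $a\in A$. Strictness
and totality give the premise of \eqref{eq:dc}, and also some $b$ with
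$Tab$. We obtain $g$ with $\psi(T,a,g)$. By strictness of $T$, the
sequence $a{::}g$ respects the equalities of $N'$ and $A$. Its
composite with $N\to N'$ is the required $f$.\qed
\end{proof}

We use the following consequence of WISC~\cite{vdBPred,vdBM}, obtained
by applying it to the family of all subsets of $B$. There is a family
$(D_c)_{c\in C}$ such that, internally, for every $U\subseteq B$ and
every surjection $E\to U$, some $D_c$ has a map to $E$ whose composite
to $U$ is surjective.

\begin{proposition}[Convergence under WISC]\label{prop:wisc}
In a topos with a natural-number object satisfying WISC, every monotone
$\Phi:\Pow(B)\to\Pow(B)$ has a convergent iteration along a
well-founded relation.
\end{proposition}

\begin{proof}
Let $A$ be the W-type with constructors $c\in C$ of arity $D_c$. It
exists by~\cite{MoerdijkPalmgren}. The immediate subtree relation $R$
is well-founded. Define $S_a=\Phi(U_a)$ by recursion on $A$, and put
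$L=\bigcup_aS_a$. The projection
$\{(a,b):b\in S_a\}\to L$ is surjective. So there are $c\in C$ and
$v:D_c\to A$ with $\bigcup_{d\in D_c}S_{v(d)}=L$. The tree
$a=\sup(c,v)$ has $U_a=L$, whence $\Phi(L)=S_a\subseteq L$.\qed
\end{proof}

\begin{corollary}[Dependent choice does not give convergence]
The topos $\T_{\mathrm{full}}$ satisfies dependent choice and has a
monotone operator with no convergent iteration. Neither
$\T_{\mathrm{full}}$ nor $\T_{\mathrm{term}}$ satisfies WISC.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:dc} with
Proposition~\ref{prop:wisc}.\qed
\end{proof}

\section{Conclusion}

The existence of least fixed points is a theorem of topos logic, but
their construction by transfinite iteration is not. In
$\T_{\mathrm{term}}$ the construction is refuted for a single
arithmetical operator, whatever notion of ordinal is used. In
$\T_{\mathrm{full}}$ it is refuted in the presence of dependent choice.
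Both toposes contain all classical ordinals as double-negation sheaves.
What fails is the induction scheme on the long ones: a realizer of
induction has a type, and the trees of that type have bounded height.

Our results concern the logic of elementary toposes, which is the
setting of Pataraia's theorem. We do not claim that these toposes
interpret the axiom of Replacement.

\end{document}
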